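\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\s}[1]{\mathbf{S}^{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{On the number of Reidemeister moves\\ for links in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a quantitative form of the Reidemeister type theorem of Cattabriga, Manfredi and Mulazzani. Namely, two diagrams of size at most $n$ of equivalent links in $L(p,q)$ are joined by at most $\exp_k(n+p)$ moves, where $\exp_k$ is a tower of exponentials whose height $k$ is an absolute constant. The result is new also for the $3$-sphere, where the best bound valid for all links was a tower of height exponential in $n$.

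\medskip\noindent
{\it Mathematics Subject Classification 2020:} Primary 57K10; Secondary 57K32, 57Q15.
\end{abstract}

\section{Introduction}

Reidemeister's theorem reduces the equivalence of links in $\s3$ to three moves on diagrams, but it does not say how many moves are needed. For the unknot, Hass and Lagarias \cite{HL} found an exponential bound and Lackenby \cite{La1} a polynomial one. Recently Lackenby \cite{La2} obtained a polynomial bound for each fixed link type, with a polynomial that depends on the type. For all links at once, the best known bound is still that of Coward and Lackenby \cite{CL} (see \cite{HeL}): for $n$ crossings it is a tower of exponentials of height $c^n$, with $c=10^{1000000}$. Kuperberg \cite{Ku} solved the homeomorphism problem for $3$-manifolds in time bounded by a tower of fixed height, but this does not give such a bound for the number of moves.

Diagrams and moves for links in the projective space are due to Drobotukhina \cite{Dr}. Cattabriga, Manfredi and Mulazzani \cite{CMM} extended them to every lens space, proving that two disk diagrams represent equivalent links exactly when they are joined by finitely many moves of seven types. These diagrams were later related to grid and band diagrams (see \cite{CMR}, \cite{GM}). We know of no earlier bound for the number of moves when $p>1$.

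In this paper we prove that a tower of \emph{fixed} height suffices, for all links in all lens spaces, $\s3$ included. We do not compute the height, and we do not settle Lackenby's question \cite{La2} whether one polynomial works for all links.

As in \cite{CL}, we first find a controlled homeomorphism between the two links and then turn it into an isotopy. The result is stated in Section 2. In Section 3 we prepare a hierarchy with only three levels, of the kind introduced by Jaco \cite{Ja}. In Section 4 we bound the distortion of surface subgroups, using real algebraic estimates as in \cite{Ku} and \cite{Sc}. In Section 5 this gives a quantitative form of Waldhausen's argument \cite{Wa}, and so the homeomorphism. In Section 6 we make quantitative the isotopy theorem for lens spaces of Bonahon \cite{Bo} and Hodgson and Rubinstein \cite{HR}. In Section 7 we count the moves.

\section{Diagrams and sizes}

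We work in the \emph{PL} category. Three-manifolds are compact and orientable, and surfaces in them are properly embedded and orientable, unless they arise as normal summands. The letter $c$ denotes absolute constants.

Let $\zeta=e^{2\pi i/p}$, and let $M=L(p,q)$ be the quotient of $\s3\subset\mathbb C^2$ by $(z,w)\mapsto(\zeta z,\zeta^q w)$. The join of two regular $4p$-gons gives, after subdivision, a geodesic triangulation of $M$ with at most $cp$ simplices.

For $p>1$ the ball $B=\{0\le\arg z\le 2\pi/p\}$ is a fundamental domain, with poles $(1,0)$ and $(\zeta,0)$, equator $z=0$ and equatorial disk $B_0=\{\arg z=\pi/p\}$. Project each half of $B$ from its pole to $B_0$ along great circles. Up to a homeomorphism respecting the identifications, this is the projection of \cite{CMM}, and a \emph{diagram} is a regular projection of a link with its crossing and endpoint data. The moves $R_1,R_2,R_3$ of \cite{CMM} are the classical ones. The move $R_4$ comes from a tangency with $\partial B$, the moves $R_5,R_6$ from a double point on $\partial B_0$, and $R_7$ from a passage through the equator. For $p=1$ we use plane diagrams and $R_1,R_2,R_3$.

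The \emph{size} of a diagram is its total number of crossings, boundary points and link components. Set $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

\begin{teo}\label{main}
There is an absolute constant $k$ with the following property. For every lens space $L(p,q)$, with $p\ge1$, two diagrams of size at most $n$ represent equivalent links if and only if they are joined by diagram isotopies and at most $\exp_k(n+p)$ moves $R_1,\ldots,R_7$.
\end{teo}

The size of a triangulated polyhedron is its number of simplices. The size of a subpolyhedron is the least size of a subdivision having it as a subcomplex. The size of a map is the least size of a subdivision whose simplices are mapped linearly into simplices. The size of a homotopy class is the least size of a representative.

Our statements have inputs and outputs which are called \emph{bounded}. This means that, for some absolute $k$, inputs of size at most $m$ give outputs of size at most $\exp_k(m)$. The number $p$ always counts as an input. Such statements can be chained an absolute number of times, and applied independently to boundedly many inputs. They cannot be iterated boundedly many times, so whenever we iterate we control the growth directly.

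Intersections, regular neighbourhoods, cutting, inverses of homeomorphisms and linear algebra over $\Q$ preserve boundedness. So does the cut and paste classification of surfaces. A composition of $r$ maps of size at most $m$ has size at most $(cm)^r$. Hence a product of boundedly many bounded maps is bounded.

\begin{lem}\label{surf}
Let $\varphi:\Sigma\to\Sigma'$ be a homeomorphism of bounded connected orientable surfaces.
\begin{itemize}
\item[a)] If $\Sigma$ is closed and $\varphi$ sends bounded closed curves to bounded free homotopy classes, then $\varphi$ is isotopic to a bounded homeomorphism.
\item[b)] The same holds rel $\partial\Sigma\neq\emptyset$, if $\varphi$ is bounded on $\partial\Sigma$ and sends bounded proper arcs to bounded classes rel endpoints.
\item[c)] Two isotopic bounded homeomorphisms $T\to T'$ of tori are the ends of a bounded homeomorphism $T\times I\to T'\times I$.
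\end{itemize}
\end{lem}

\begin{proof}
This is the Alexander method \cite[Section 2.3]{FM}. Cut $\Sigma$ into disks by a bounded chain of curves, or by a bounded system of disjoint arcs. A shortest representative of a simple class can be taken simple. So, after removing bigons, the image of the system is isotopic to a bounded one, and we cone over the disks. For c), straighten a meridian and then a longitude, and cone over the remaining disk. Each straightening consists of boundedly many pushes across bounded disks or annuli, and we take the trace of this isotopy.
\end{proof}

\begin{lem}\label{balls}
a) A bounded $3$-ball is boundedly homeomorphic to a simplex. So bounded homeomorphisms between the boundaries of bounded balls have bounded extensions.

b) Two bounded orientation-preserving embeddings of a union of disjoint balls in the interior of a bounded connected $3$-manifold differ by a bounded homeomorphism, isotopic to the identity rel boundary.
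\end{lem}

\begin{proof}
a) Cone off the boundary. A triangulation of $\s3$ with $t$ tetrahedra becomes standard after at most $2^{ct^2}$ Pachner moves \cite{Mi1}, and these give a bounded homeomorphism. Now remove a small cone neighbourhood of the cone point.

b) Using a) and a collar, shrink each ball to a small simplex on which the embeddings are linear. Then carry these simplices to their targets along paths of the dual graph.
\end{proof}

\section{Normal surfaces}

In this section we bound the surfaces along which we will cut.

Let $N$ be an irreducible triangulated $3$-manifold, and let $P\subset\partial N$ be a simplicial trivalent graph, possibly empty, with $\partial N\sm P$ incompressible. A set is \emph{clean} if it misses $P$. Let $F$ be an incompressible surface with essential boundary curves and no clean boundary compression. Suppose that no component of $F$ is a sphere, a boundary-parallel torus or a clean boundary-parallel annulus. We use the following facts from \cite{Ma}, in the form given in \cite[Section 2]{La2}.
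\begin{itemize}
\item[N1)] By an isotopy preserving $P$, we can make $F$ normal and of least weight. Then each component has least weight.
\item[N2)] Let such an $F$ be a sum $F_1+F_2$ in reduced form, that is, with the fewest intersections among sums of isotopic summands. Then no patch is a disk missing $\partial N$, and each $F_i$ is incompressible. No component of $F_i$ is a sphere, a projective plane, a clean disk, or a torus or annulus parallel into $\partial N\sm P$.
\end{itemize}
Recall also that the fundamental solutions of a homogeneous linear system in $t$ variables, with integer coefficients of modulus at most $c$, have entries at most $2^{ct^2}$ (see \cite{HL}).

\begin{lem}\label{small}
Let $N$ be bounded and irreducible, with $\partial N=\partial_0\sqcup\partial_1$, where $\partial_1$ consists of incompressible tori. Suppose that all incompressible tori, and all incompressible annuli with boundary in $\partial_1$, are parallel into $\partial_1$. Let $F$ be an incompressible surface with essential boundary curves, with no component a sphere, a torus or an annulus with boundary in $\partial_1$. If $|\chi(F)|$ and $F\cap\partial_0$ are bounded, then $F$ is isotopic rel $\partial_0$ to a bounded surface.
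\end{lem}

\begin{proof}
Make $F\cap\partial_0$ simplicial, let $P$ be the dual graph of $\partial_0$, and subdivide again. Each disk of $\partial_0\sm P$ meets $F$ in at most one arc, so a clean boundary compression there would give a compression. One in $\partial_1$ would give a boundary-parallel annulus in $F$. Hence N1) applies, and we write the resulting surface as a sum of fundamental ones.

The quantity $\iota(G)=2|G\cap P|-\chi(G)$ is additive, and $\iota(F)$ is bounded. By N2), a fundamental summand $G$ with $\iota(G)\le0$ is a clean M\"obius band or a Klein bottle. It has $\iota(G)=0$, and it occurs only once because $2G$ is excluded by N2). So the number of summands is bounded, and so is the weight.

Finally, undo the isotopy of $\partial_0$ in a collar. Since it preserves $P$, the trace of $\partial F$ can be straightened over each edge and each complementary disk of $P$, and is then bounded.
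\end{proof}

\begin{lem}\label{handle}
A bounded handlebody is cut into balls by a bounded system of disks, so it is boundedly homeomorphic to a standard one. A homeomorphism $h$ of bounded handlebodies which is bounded on the boundary is isotopic rel boundary to a bounded one.
\end{lem}

\begin{proof}
By \cite[Theorem 6.2]{JT} there is a complete system $D$ of disjoint compressing disks which are vertex normal surfaces, hence bounded. Lemma~\ref{small}, with $\partial_1=\emptyset$, makes $h(D)$ bounded. Cone over the disks and apply Lemma~\ref{balls}.
\end{proof}

A closed surface is \emph{essential} if it is incompressible and has no spherical or boundary-parallel component. The count of variables in the next proof follows King \cite{Ki}.

\begin{lem}\label{family}
Let $E$ be a bounded $3$-manifold with toral boundary which embeds in a lens space.
\begin{itemize}
\item[a)] A bounded family of disjoint spheres cuts $E$ into punctured irreducible manifolds.
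\item[b)] If $E$ is irreducible with incompressible boundary, it has a bounded maximal family of disjoint, non-parallel, closed connected essential surfaces. The same holds for essential tori.
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ have $t$ tetrahedra, and let $S$ be a closed normal surface of weight $w$. It cuts each tetrahedron into product regions between parallel disks and at most six other regions. A closed normal surface disjoint from $S$ is described by its numbers of disks of each type in each region. Adjacent product regions carry equal numbers, so we merge their variables. We ignore the components of $E\sm S$ made only of product regions, since they contain no new two-sided surface. At most $ct$ variables remain. So there are at most $K$ fundamental surfaces in $E\sm S$, each of weight at most $K(w+1)$, where $K$ is bounded in terms of $t$ alone.

We will show that a family $S$ which can be enlarged can be enlarged by a surface of weight at most $2K^2(w+1)$. By Kneser--Haken finiteness this happens at most $ct$ times, so the final family is bounded.

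a) Consider families of disjoint normal spheres, no two normally parallel. A maximal one cuts $E$ as required, because spheres can be normalized in its complement. A sphere $F$ enlarging $S$ has a fundamental summand $G$ with $\chi(G)>0$. A summand normally parallel to $S$ would be a component of $F$. So $G$ or $2G$ is a sphere enlarging $S$.

b) Keep $S$ of least weight. Among the connected surfaces which enlarge $S$ up to isotopy, take $F$ of smallest weight. By N1) we can realize $S\sqcup F$ normally without changing the two weights. Write $F$ as a sum of fundamental surfaces of $E\sm S$. The required bound holds unless $F=F_1+F_2$ with $F_1=2G$ and $F_2\ne\emptyset$, so suppose this is the case.

The surface $F_2$ is homologous to $F$ mod $2$. So it bounds in the lens space and is orientable, as is $F_1$. By N2) the components of $F_1$ and $F_2$ are incompressible, and they are tori if $F$ is. By minimality they are parallel into $S\cup\partial E$. Hence $F_1$ and $F_2$ can be isotoped apart.

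Pass to reduced form. The curves of $F_1\cap F_2$ are essential by N2), and there is at least one since $F$ is connected. By \cite[Proposition 5.4]{Wa} there is an innermost product region $W$ between patches $Q_1\subset F_1$ and $Q_2\subset F_2$. Call a corner of $W$ \emph{closed} if the regular exchange there joins $Q_1$ to $Q_2$.
\begin{itemize}
\item[--] If no corner is closed, swapping $Q_1$ and $Q_2$ contradicts reduced form.
\item[--] Suppose that a corner is closed and $Q_1$ is not an annulus. Take an essential arc of $Q_1$ with both ends on that corner. The vertical disk of $W$ over it compresses $F$.
\item[--] If $Q_1$ is an annulus with both corners closed, then $F=\partial W$ is compressible.
\item[--] Suppose that $Q_1$ is an annulus with one closed corner. The irregular exchange at the other corner turns $F$ into $\partial W$ and a surface isotopic to $F$. It also creates, in some face, an arc with both ends on one edge \cite[Chapter 4]{Ma}. So either $\partial W$ has positive weight or the second surface can be made lighter, and $F$ does not have least weight.
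\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Fundamental group}

In this section we compare combinatorial and hyperbolic lengths. We call a $3$-manifold \emph{hyperbolic} if it has non-empty boundary and its interior has a complete hyperbolic metric of finite volume.

\begin{lem}\label{conj}
Let $a,b$ generate a non-elementary torsion-free Kleinian group. If both move $x$ and $y$ by at most $R$, then $d(x,y)\le cR+c$.
\end{lem}

\begin{proof}
Put $x$ and $y$ at heights $e^{\pm\ell}$ on the vertical axis of the upper half-space. The diagonal entries of $a$ and $b$ are at most $2e^{R/2}$, and the others at most $2e^{R/2-\ell}$. Suppose that $\ell>cR+c$. Then $u=[a,b]$, $aua^{-1}$ and $bub^{-1}$ move the midpoint by less than the Margulis constant, so they have the same fixed points at infinity. Thus $a$ and $b$ preserve the fixed set of $u$, a contradiction.
\end{proof}

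\begin{lem}\label{disp}
Let $\Gamma$ be the group of a bounded hyperbolic manifold, or of a bounded closed hyperbolic orbifold whose singular set is a simplicial link of bounded order. There is $x\in\HH^3$ such that:
\begin{itemize}
\item[a)] bounded elements of $\Gamma$ move $x$ a bounded distance;
\item[b)] every point outside the Margulis horoballs is at bounded distance from $\Gamma x$;
\item[c)] for bounded $R$, boundedly many elements move $x$ by at most $R$.
\end{itemize}
\end{lem}

\begin{proof}
The triangulation gives a bounded presentation of $\Gamma$. The representations in $O(3,1)$ with unipotent peripheral generators form a real algebraic set, defined by a bounded system of integer polynomials. The conjugates of the holonomy are open in this set by local rigidity \cite[Chapter 8]{Ka}, and closed by Lemma~\ref{conj}. Every component of such a set contains a point of norm at most doubly exponential in the size of the system \cite{BR}. This gives a).

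Send the vertices of the universal cover equivariantly to $\Gamma x$, except that a singular vertex goes to the nearest point of its axis, which is at bounded distance. Straighten the simplices, and cone each boundary plane to its parabolic point. The induced map is properly homotopic to the identity, hence onto. The straight simplices have bounded diameter. The rays of the cones enter the Margulis horoballs in bounded time, since parabolic displacement decays exponentially along them. This gives b).

Some point outside the cusps has injectivity radius at least an absolute constant. So c) follows from b) by comparing volumes.
\end{proof}

\begin{lem}\label{model}
A bounded hyperbolic manifold is homeomorphic to a bounded manifold $X_0$ with the following property. Its universal cover $\tilde X_0$ is $\HH^3$ minus disjoint horoballs, and two of its points are at bounded combinatorial distance if and only if they are at bounded hyperbolic distance.
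\end{lem}

\begin{proof}
Take the Epstein--Penner decomposition \cite{EP} for the Margulis horoballs. Each $3$-cell is the convex hull of the centres of the horoballs nearest to some point $v$ outside them. By Lemma~\ref{disp} b), after a translation both $v$ and these horoballs are at bounded distance from $x$. A bounded ball meets boundedly many disjoint horoballs. So there are boundedly many cells mod $\Gamma$, each with boundedly many vertices.

Every point of a cell is within distance $c$ of a ray from $v$ to one of its vertices. Hence, after shrinking the horoballs by a bounded amount, they truncate each cell at its vertices only, and the truncated cells have bounded diameter. Subdividing these cells gives $X_0$. By Lemma~\ref{disp} c) a path of bounded length meets boundedly many cells. Pushing a geodesic out of the horoballs increases its length at most exponentially.
\end{proof}

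\begin{prop}\label{dist}
Let $\Sigma$ be a bounded closed connected essential surface in a bounded hyperbolic manifold $X$. If a path of $\Sigma$ has bounded class in $X$ rel endpoints, then it has bounded class in $\Sigma$. The same holds for free homotopy classes of closed curves.
\end{prop}

\begin{proof}
\emph{Closing the cusps.} On each boundary torus $T$, at most one slope is joined to $\Sigma$ by an annulus in the complement of $\Sigma$. Indeed, two annuli with different slopes meet on $T$ in points of equal sign. So an arc of their intersection runs from $T$ to $\Sigma$, which gives $\Z^2\subset\pi_1(\Sigma)$.

Fill each $T$ along a bounded slope other than this one, and give the core an order $m\ge3$. Slopes on Margulis cusps have length bounded below. So for a suitable absolute $m$ the resulting bounded orbifold is negatively curved by the Gromov--Thurston $2\pi$ theorem, hence hyperbolic by the orbifold theorem \cite{BMP}. Let $\Gamma$ be its group, and take $x$ as in Lemma~\ref{disp}. No disk with at most one cone point compresses $\Sigma$. So $H=\pi_1(\Sigma)$ injects in $\Gamma$, by the equivariant loop theorem.

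By the theorems of Bonahon and Thurston (see \cite{Ca}), $H$ is quasi-Fuchsian or a virtual fibre group. In the second case all lifts of $\Sigma$ to some finite cover are parallel fibres, so each complementary region in $\HH^3$ has two boundary planes. But a rotation of order $m$ freely permutes the boundary planes of the region containing its axis. So $H$ is quasi-Fuchsian. Let $C$ be the convex hull of its limit set.

\emph{The diameter of $C/H$ is bounded.} We adapt the proof of the covering theorem \cite{Ca}. Applying Lemma~\ref{disp} b), c) to powers shows that translation lengths in $H$ are at least $\varepsilon$, with $1/\varepsilon$ bounded. Consider a surface of curvature at most $-1$ with a $1$-Lipschitz homotopy equivalence to $\HH^3/H$. It has area at most $2\pi|\chi(\Sigma)|$ and systole at least $\varepsilon$, hence bounded diameter. This applies to simplicial hyperbolic surfaces and to the two components of $\partial C/H$. It also settles the case where $H$ is Fuchsian.

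Give each component of $\partial C/H$ a one-vertex Delaunay triangulation, whose edges have bounded length. Move the vertex a bounded distance onto the closed geodesic of $\HH^3/H$ homotopic to one edge, and straighten. This is a homotopy with bounded tracks to a simplicial hyperbolic surface. Any two one-vertex surfaces of this kind are joined by a continuous family of simplicial hyperbolic surfaces (\cite{Ca}; see \cite[Theorem 4.6]{Br}). The total homotopy between the two boundary components covers $C/H$. Therefore there is a bounded $R$ such that, for each $z\in C$, the group $H$ is generated by elements moving $z$ by at most $R$.

Choose $\gamma_z\in\Gamma$ with $d(\gamma_zx,z)$ bounded. By Lemma~\ref{disp} c) there are boundedly many possibilities for $\gamma_z^{-1}H\gamma_z$. The normalizer of $H$ acts cocompactly on $C$, so its quotient by $H$ is a finite subgroup of $\mathrm{Out}(H)$. Such a subgroup acts faithfully on $H_1(\Sigma;\Z_3)$, so it has bounded order. Thus the $\gamma_z$ lie in boundedly many cosets of $H$. The connected space $C/H$ is then covered by boundedly many bounded balls.

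\emph{From displacement to length.} Replace $x$ by its nearest point in $C$, which does not increase the displacement of elements of $H$. We claim that an element $w\in H$ moving $x$ boundedly is bounded in $\Sigma$. This proves the first assertion. It also proves the second, because the axis of every element of $H$ lies in $C$, and so passes at bounded distance from $Hx$.

Choose a bounded $r>\mathrm{diam}(C/H)$ such that $A=\{h\in H: d(x,hx)<2r\}$ contains $w$ and the generators given by the edges of $\Sigma$. The set $A$ has bounded cardinality. It generates $H$, with defining relations of length three \cite[I.8.10]{BH}. Fuchsian representations form a union of components of $\mathrm{Hom}(H,PSL_2(\mathbb R))$ \cite{Go}. So by \cite{BR} there is a Fuchsian representation $\sigma$ under which all of $A$ moves some $o\in\HH^2$ boundedly.

As in Lemma~\ref{disp}, the surface $\Sigma'=\HH^2/\sigma(H)$ has bounded diameter. The Dirichlet polygon at $o$ gives it a bounded triangulation, in which the bounded loops are those moving $o$ boundedly. By Lemma~\ref{surf} a) there is a bounded homeomorphism $\psi:\Sigma\to\Sigma'$ with $\psi_*$ conjugate to $\sigma$. The conjugating element is bounded by Lemma~\ref{conj}. Hence $\psi_*(w)$ is bounded, and so is $w$.
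\end{proof}

\section{Homeomorphisms}

In this section we show that equivalent links are related by a bounded homeomorphism. The main case is the following one.

\begin{teo}\label{hyp}
Every homeomorphism between bounded hyperbolic manifolds which embed in a lens space is isotopic to a bounded one.
\end{teo}

\begin{proof}
It is enough to consider a homeomorphism $h:X\to X_0$, with $X_0$ as in Lemma~\ref{model}. Fix base points in $\tilde X$ and $\tilde X_0$, and call a point \emph{near} if it is at bounded distance from the base point. By Mostow rigidity and Lemmas~\ref{disp} and~\ref{model}, some isomorphism $\theta$ induced by $h$ sends bounded elements to bounded elements. Let $\tilde h$ be the $\theta$-equivariant lift; it follows $h$ during isotopies.

Say that $z\in X$ is \emph{well placed} if $\tilde h$ sends a near lift of $z$ to a near point. A bounded path with well placed endpoints is sent to a bounded class.

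\emph{Step 1: closed surfaces.} Let $S\subset X$ be the maximal family of Lemma~\ref{family} b), possibly empty. By Lemma~\ref{small} we can suppose that $h(S)$ is bounded. By Proposition~\ref{dist} and Lemma~\ref{surf} a) we can suppose that $h$ is bounded on $S$. Given $z\in S$, take two non-commuting bounded loops $a,b$ of $S$ at $z$. Then $\theta(a)$ and $\theta(b)$ move boundedly both the base point and $\tilde h(\tilde z)$. So $z$ is well placed, by Lemma~\ref{conj}.

Let $N$ be a component of $X$ cut along $S$, and let $N'=h(N)$. Write $\partial N=\partial_0\sqcup\partial_1$, where $\partial_0$ comes from $S$. Let $\tilde N$ be a lift of $N$ containing near points, and $\tilde N'=\tilde h(\tilde N)$. A path leaving $\tilde N'$ returns through the same plane. So Proposition~\ref{dist} gives:
\begin{itemize}
\item[$(*)$] points of $\tilde N'$ at bounded distance in $\tilde X_0$ are at bounded distance in $\tilde N'$.
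\end{itemize}

\emph{Step 2: surfaces with boundary.} The group $H^1(N;\Q)$ restricts non-trivially to each boundary component. So some bounded integral cocycle is non-trivial on all of them. Take a bounded dual surface, cap off its trivial boundary curves, and join adjacent oppositely oriented curves on $\partial_1$. Then compress, discard closed components and apply Lemma~\ref{small}. We get a bounded oriented incompressible surface $F$, whose boundary is coherently oriented on each torus. Its dual class $\varphi$ is non-zero on every boundary component. If $N=X$ and some component of $F$ is a fibre of a fibration over the circle, we keep only that component.

By maximality of $S$, a closed incompressible surface in $N\sm F$ would be parallel into $\partial N$. This is impossible, since $\varphi$ vanishes on it. So $F$ cuts $N$ into handlebodies.

By Lemma~\ref{small}, an isotopy rel $\partial_0$ makes $F'=h(F)$ bounded. Let $T\subset\partial_1$ be a torus, and $\lambda,\mu$ a bounded basis of $\pi_1(T)$ with $\lambda$ parallel to $\partial F$. The parabolic elements $\theta(\lambda),\theta(\mu)$ are bounded. So the boundary plane of $\tilde X_0$ they preserve contains near points, and they are bounded in $\pi_1(h(T))$. We can therefore make $h$ bounded on $T$, keeping $h(F)=F'$: rotating the curves of $\partial F$ collects all the twisting in one annulus, where it is bounded.

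\emph{Step 3: placing the tori.} Choose $z_T\in T\cap F$, with a near lift $\tilde z_T\in\tilde N$. Rotating $T$ along $\lambda$, we can suppose that
$$y_T=\theta(\mu)^{-k_T}\,\tilde h(\tilde z_T)$$
is near, for some integer $k_T$. To make $T$ well placed we must bound $k_T$.

Call the lifts of components of $F$ and $F'$ \emph{walls}. Let $\Phi$ and $\Phi'$ count, with sign, the walls crossed from a fixed near point of $\tilde N$ and of $\tilde N'$. Then $\Phi'\tilde h=\Phi+e$ for a constant $e$. By $(*)$ the number $\Phi'(y_T)$ is bounded, so
$$k_T\,\varphi(\mu)-e\quad\text{is bounded},\qquad \varphi(\mu)\ne0 .$$
It is thus enough to bound $e$, or a single $k_T$. If $\partial_0\neq\emptyset$, its points are well placed, so $e$ is bounded by $(*)$. If $F$ is a fibre, we isotope $h$ around the fibration until $e=0$.

In the remaining case $N=X$ and no component of $F$ is a fibre. Let $F_0$ be the component containing $z_T$, and $H=\pi_1(F_0,z_T)$. Let $\Pi$ be the wall through $\tilde h(\tilde z_T)$; its stabilizer is $\theta(H)$. Assume $k_T>0$, replacing $\mu$ by its inverse if necessary. Since $\partial F$ is coherent on $T$, the walls $\Pi_j=\theta(\mu)^{-j}\Pi$ lie in order on a line of the tree dual to the walls. The bounded generators of $\theta(H)$ fix $\Pi_0$. As $y_T\in\Pi_{k_T}$ is near, they move $\Pi_{k_T}$ in the tree by at most some bounded $K$.

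Suppose that $k_T>K+1$. Then they fix $\Pi_1$, that is, $H\subset\mu^{-1}H\mu$. Since $H$ is separable \cite{PW}, equality holds. As $\varphi(H)=0$ and $\varphi(\mu)\ne0$, the non-elementary group $H$ has infinite index in its normalizer. So it is not geometrically finite, and it is a virtual fibre group \cite{Ca}. The embedded surface $F_0$ is then a fibre, or separates $X$ into two twisted $I$-bundles. It does not separate, having coherent boundary. This contradiction bounds $k_T$.

\emph{Step 4: conclusion.} Now $h$ is bounded on $\partial N$, and all of $\partial N$ is well placed. Let $\alpha$ be a bounded proper arc of $F$. By $(*)$, its image is homotopic in $N'$, rel endpoints, to a bounded path $\beta$. We push $\beta$ into $F'$.

Let $U$ be one of the handlebodies of $N'$ cut along $F'$. By Lemma~\ref{handle}, each side of $F'$ in $\partial U$ carries a subgroup of the free group $\pi_1(U)$ which is freely generated by bounded words. Folding these words \cite{St} takes boundedly many folds, and undoing a fold multiplies lengths by at most $5$. So there is a bounded $K'$ such that a path of length $\ell$ in $U$, homotopic rel endpoints into a side of $F'$, is homotopic to a path of length at most $K'\ell$ in that side.

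A lift of $\beta$ starts and ends on the same wall. Since walls separate, some subpath between consecutive meetings with walls returns to the wall it left. Push it across that wall, or into it at an end of $\beta$. This lowers the number of meetings and multiplies the length by at most $cK'$. If $\beta$ has length $\ell$ and $r$ meetings, we end with a path of $F'$ of length at most $(cK')^{r}\ell$, which is bounded.

By Lemma~\ref{surf} b) we can make $h$ bounded on $F$. Lemma~\ref{handle} finishes the proof.
\end{proof}

Say that a homeomorphism $g$ \emph{imitates} $h$ if they are isotopic on the boundary and induce the same map on $H_1$.

\begin{lem}\label{seif}
Let $X$ be a bounded Seifert manifold with non-empty incompressible boundary, which embeds in a lens space.
\begin{itemize}
\item[a)] $X$ is boundedly homeomorphic to a standard model: a circle bundle $Z$ over a bounded surface, with the solid tori of the singular fibres attached along bounded slopes.
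\item[b)] A homeomorphism $h:X\to X'$ to another such manifold, bounded on $\partial X$, is imitated by a bounded one.
\end{itemize}
\end{lem}

\begin{proof}
a) There is an essential annulus which is a vertex normal surface \cite[Section 2]{Mi2}. It is vertical for some fibration, so the fibre slope is bounded on one boundary torus. The other fibre slopes are found by linear algebra in $H_1(X;\Q)$. For orientable base they are the slopes homologous to the first one, and otherwise they are the null-homologous slopes.

Choose bounded curves on $\partial X$ dual to the fibres. The Euler number relative to these curves is bounded by linear algebra, in $X$ or in a double cover. The number and the multiplicities of the singular fibres are bounded by \cite{Jk}. So $X$ is homeomorphic to a bounded model by a map which is bounded on the boundary. By \cite[Theorem 1.1]{Mi2}, two triangulations of $X$ with at most $t$ tetrahedra which agree on $\partial X$ are related by at most $2\exp_6(10t)$ Pachner moves. This gives a).

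b) The case of $T^2\times I$ follows from a). For the twisted $I$-bundle over the Klein bottle, whose model is a fixed manifold, use the fibration over the disk. In all other cases the fibration is unique. So we can suppose that $h$ preserves fibres and that $h(Z)=Z'$. On the boundary of each singular solid torus it preserves two bounded slopes, the fibre and the meridian. By Lemma~\ref{handle} we can make it bounded on these solid tori. It remains to imitate $h$ on $Z$.

Take a bounded homeomorphism of the bases which matches the oriented boundary circles as $h$ does. Lift it to a bounded bundle map $g$ with the same effect on orientation as $h$. On $\partial Z$ the two maps differ by bounded twists along fibres. These twists sum to zero, by invariance of the relative Euler number. So we can remove them by bounded twists along vertical annuli.

Tori separate in a lens space, so the base is planar or a punctured projective plane. In the first case $H_1(Z)$ is generated by the boundary, and $g$ imitates $h$. In the second, $H_1(Z)$ is generated by the boundary and by a lift $a$ of a bounded one-sided curve. The class $2a$ comes from the boundary, and the only non-zero torsion class is the fibre $f$. So $g^{-1}h$ sends $a$ to $a$ or to $a+f$. Over a M\"obius band around that curve, $Z$ is the mapping torus of $(x,z)\mapsto(-x,\bar z)$ on $[-1,1]\times\s1$. There the fixed map $(x,z)\mapsto(x,e^{\pi i(x+1)}z)$ is the identity on the boundary and sends $a$ to $a+f$. Compose $g$ with a PL version of it if necessary.
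\end{proof}

\begin{teo}\label{homeo}
If $L,L'\subset M$ are equivalent bounded links, there is a bounded orientation-preserving homeomorphism $g$ of $M$, inducing the identity on $H_1(M)$, with $g(L)=L'$.
\end{teo}

\begin{proof}
First let $h$ be any homeomorphism between two bounded pairs, each consisting of a lens space and a link with irreducible exterior. We construct a bounded homeomorphism of pairs with the same effect on orientation and on $H_1$.

The map $h$ preserves meridians and, up to sign, rational linking numbers. These are bounded for bounded curves, so we can make $h$ bounded on a regular neighbourhood of the link. If the exterior is a solid torus, use Lemma~\ref{handle}.

Otherwise, a maximal family of essential tori contains the JSJ tori. These are therefore bounded by Lemma~\ref{family}, and we can suppose that $h$ preserves them. On each of them $h$ is isotopic to a bounded map. If an adjacent piece is hyperbolic, this follows from Theorem~\ref{hyp}. If both are Seifert, $h$ preserves two distinct fibre slopes, which are bounded by Lemma~\ref{seif} a). Now imitate $h$ on every piece, by Theorem~\ref{hyp} and Lemma~\ref{seif} b), and join these maps across collars of the tori by Lemma~\ref{surf} c). All the tori separate, so the pieces and the neighbourhood of the link generate $H_1$. Hence the resulting map acts on $H_1$ as $h$ does.

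In general, cut the exterior of $L$ along the spheres of Lemma~\ref{family} a). This splits $L$ as $L_0\sqcup\cdots\sqcup L_r$. Here $L_0$ is empty or has irreducible exterior in $M$, and each other $L_i$ is a non-split link in a punctured $3$-sphere. Drilling out bounded arcs between the punctures, we get disjoint bounded balls $B_i\supset L_i$ missing $L_0$. Do the same for $L'$.

By uniqueness of the prime decomposition, after renumbering, $L_0$ is equivalent to $L_0'$. Also $(B_i,L_i)$ and $(B_i',L_i')$ become equivalent links in $\s3$ when capped off. The first part gives a bounded $g$ with $g(L_0)=L_0'$; we take the identity if $L_0=\emptyset$. Together with Lemma~\ref{balls} b), it also gives bounded orientation-preserving maps $g_i:(B_i,L_i)\to(B_i',L_i')$. Applying Lemma~\ref{balls} b) in the exterior of $L_0'$, we make $g$ agree with $g_i$ on each $B_i$.
\end{proof}

\section{Isotopies}

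In this section $p>1$. Call a homeomorphism of $M$ \emph{decomposable} if it is a product of boundedly many bounded homeomorphisms, each supported in a bounded ball or solid torus.

Let $f:M\to[0,1]$ be the join coordinate, which is linear on simplices. Its extreme levels are the two core circles. For $0<s<1$, the level $T_s$ splits $M$ into the solid tori $V_s=\{f\le s\}$ and $W_s=\{f\ge s\}$. Put $V=V_{1/2}$ and $W=W_{1/2}$.

We compare two sweepouts, as Rubinstein and Scharlemann do in \cite{RS}. In place of general position we use a covering argument in the spirit of Gromov \cite{Gr} and of Fadell and Husseini \cite{FH}.

\begin{lem}\label{waist}
For every bounded homeomorphism $g$ of $M$ there is a bounded knot $\gamma$, non-trivial in $H_1(M)$, on which both $f$ and $fg^{-1}$ are constant.
\end{lem}

\begin{proof}
Let $\alpha$ generate $H^1(M;\Z_p)$ and let $\beta$ be the Bockstein homomorphism, so that $\alpha\smile\beta\alpha\ne0$. The fibres of $(f,fg^{-1}):M\to[0,1]^2$ are bounded subpolyhedra. If $\alpha$ is non-zero on one of them, a simple closed edge path in it gives $\gamma$.

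Otherwise $\alpha$ vanishes on a neighbourhood of each fibre. Cover the square by three families of small open sets, disjoint within each family. Their preimages give $M=U_0\cup U_1\cup U_2$, with $\alpha$ zero on each $U_i$. On $U_1\cup U_2$ the class $\alpha$ comes from $H^0(U_1\cap U_2;\Z_p)$, so it lifts to an integral class, and $\beta\alpha$ vanishes there. Since $\alpha$ vanishes on $U_0$, we get $\alpha\smile\beta\alpha=0$, a contradiction.
\end{proof}

\begin{teo}\label{isot}
A bounded orientation-preserving homeomorphism $g$ of $M$ inducing the identity on $H_1(M)$ is decomposable.
\end{teo}

\begin{proof}
Let $U,U'$ be bounded solid tori, both concentric in a bounded solid torus $U^+$. Their complements in $U^+$ have bounded product structures by Lemma~\ref{seif} a). So, by Lemma~\ref{handle}, a bounded homeomorphism supported in $U^+$ takes $U$ to $U'$.

Call a solid torus \emph{standard} if a decomposable homeomorphism takes it to $V$ or $W$. By the above, bounded solid tori concentric in some $V_s$ or $W_s$ are standard. We first find a standard $U$ such that $g(U)$ is standard.

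Take $\gamma$ as in Lemma~\ref{waist}, with a thin regular neighbourhood $N$ and exterior $Y$. Either $\gamma$ is a core circle, or it lies on some $T_s$ and winds $a\neq0$ and $b\ne0$ times around the two solid tori. In the latter case $\pi_1(Y)=\langle x,y\mid x^a=y^b\rangle$. So if $Y$ is a solid torus, $\gamma$ is a core circle or a longitude of $V_s$ or $W_s$, and $N$ is standard. The same applies to $g^{-1}(\gamma)$, and we take $U=g^{-1}(N)$.

Otherwise $\gamma\subset T_s\cap g(T_u)$ for some $s,u\in(0,1)$, and $Y$ is Seifert over a disk with two singular fibres. The annuli $A=T_s\cap Y$ and $A'=g(T_u)\cap Y$ are essential and separating. So both are isotopic to the annulus over the unique essential arc of the base. Make their boundaries disjoint by a bounded homeomorphism supported near $N$, using Lemma~\ref{surf} c), and make the annuli transverse.

As long as they meet, a piece of $A'$ is parallel to a piece of $A$ across a ball or a solid torus. This region comes from an innermost disk, or else from a bigon or half-bigon between the two arcs in the base. Pushing across it lowers the number of intersection curves. When the annuli are disjoint, a last push takes $A'$ to $A$. All intermediate annuli are assembled from pieces of the original $A'$ and of boundedly many parallel copies of $A$. So all the regions are subcomplexes of a single bounded triangulation, and they have bounded product structures by Lemma~\ref{handle}. The product of the pushes is therefore decomposable. It takes $g(V_u)\cap Y$ to $V_s\cap Y$ or $W_s\cap Y$, so we can take $U=V_u\cap g^{-1}(Y)$.

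Composing with decomposable maps, we can now suppose that $g(V)$ is $V$ or $W$. In the second case the two cores are homologous up to sign, so $q\equiv\pm1$ mod $p$. Then a bounded curve of $\partial V$ is a longitude of both $V$ and $W$. Its neighbourhood is taken by decomposable maps both to $V$ and to $W$. So we can suppose that $g(V)=V$.

On $\partial V$ the map $g$ preserves the orientation and both meridian slopes, so it acts on $H_1(\partial V)$ as $\pm1$. The sign $-1$ forces $p=2$. In that case it is realized by $(z,w)\mapsto(\bar z,\bar w)$, a fixed homeomorphism of $L(2,1)$ isotopic to the identity. This is a finite product of homeomorphisms supported in balls, and we compose with it.

Thus $g$ is isotopic to the identity on $\partial V$. By Lemma~\ref{surf} c), its restriction to $V$ extends to a bounded homeomorphism $g_1$ supported in $V_{3/4}$. Then $g_1^{-1}g$ is supported in $W$.
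\end{proof}

\section{Generalized Reidemeister moves}

In this section we pass from homeomorphisms to diagrams. A \emph{disk move} on a link uses a disk which meets the link in one arc of its boundary, and replaces that arc by the rest of the boundary.

\begin{lem}\label{moves}
Let $g$ be a bounded homeomorphism supported in a bounded ball or solid torus $U$. Every bounded link $L$ is joined to $g(L)$ by boundedly many bounded disk moves, taking place in a neighbourhood of $U$.
\end{lem}

\begin{proof}
It is enough to join $L$ in this way to a link $L^*$ missing $U$. Indeed, the images of these moves under $g$ then join $g(L)$ to $g(L^*)=L^*$.

Enlarge $U$ by a collar, and remove a thin neighbourhood of a bounded core missing $L$. By Lemma~\ref{handle} we get a bounded product $\partial U\times[0,3]$, meeting $U$ in $\partial U\times[0,1]$, which $L$ enters only through the top. We can suppose that the projection of $L$ to $\partial U$ is generic. Subdivide $L$ so that each edge lies over one triangle and has at most one crossing, and edges with crossings are not adjacent.

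Now raise the vertices one at a time, from height $y$ to height $2+y/3$, beginning with the endpoints of the overcrossing edges. No collision occurs. Each step is a move across two triangles, and the final link misses $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The moves preserve the link type by \cite{CMM}. Conversely, take two diagrams of equivalent links, and suppose first that $p>1$. Keeping the boundary points fixed, redraw the diagrams with boundedly many segments. Lift them to bounded links $L$ and $L'$. By Theorems~\ref{homeo} and~\ref{isot}, a decomposable homeomorphism takes $L$ to $L'$. All its partial products are bounded. So by Lemma~\ref{moves} the two links are joined by boundedly many bounded disk moves.

Put the vertices of all the disks in general position; this changes the first and last diagrams only by diagram isotopies. The projection is linear, in homogeneous coordinates, on each half of $B$. So we can cut each disk into boundedly many bounded pieces of two kinds:
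\begin{itemize}
\item[--] very small disks pierced once by the equator;
\item[--] disks missing the equator and the poles, whose preimage in $B$ projects injectively.
\end{itemize}
Along the arcs where a disk crosses $\partial B$, we take for pieces thin strips, so short that their two images do not overlap. Since disks are shellable, each move is a sequence of moves across single pieces.

A move across a piece of the first kind is a passage through the equator. It involves at most $p$ small arcs near $\partial B_0$. By the proof of \cite[Theorem 1]{CMM}, it is a composition of at most $cp$ moves $R_1,R_4,R_6,R_7$.

During a move across a piece of the second kind, the rest of the diagram is fixed, and meets the projected piece in a bounded graph. As in Reidemeister's argument, subdivide the piece into boundedly many parts. We arrange that each part contains at most one crossing, corner or boundary point of this graph, with the strands leading to it, or else at most one strand. Crossing such a part takes at most $c$ moves $R_1,\ldots,R_6$. So the total number of moves is bounded.

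For $p=1$, lift the diagrams to bounded links in a simplex $\Delta\subset\mathbb R^3\subset\s3$, and take $g$ from Theorem~\ref{homeo}. Applying Lemma~\ref{balls} b) in the exterior of $L'$, we can suppose that $g$ is supported in $\Delta$. Then Lemma~\ref{moves} gives disk moves in $\mathbb R^3$, and the same count applies with $R_1,R_2,R_3$ only.

In both cases the inputs have size polynomial in $n+p$. Hence the number of moves is at most $\exp_k(n+p)$ for an absolute $k$.
\end{proof}

For $p>1$ this replaces the finiteness statement of \cite[Theorem 1]{CMM} by a uniform bound. For $p=1$ it replaces the height $c^n$ in \cite[Theorem 1.1]{CL} by a constant.

\end{document}
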